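# Exact Poissonian tails for fixed points of the smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Dyszewski gave sufficient conditions for the canonical fixed point $W$ of a nonhomogeneous smoothing transform to satisfy $\log P(W>x)\sim-\kappa x\log x$. We give a necessary and sufficient condition. Whenever it holds, we determine $P(W>x)$ itself up to a factor that converges to a positive constant. No independence, density or non-lattice assumption is needed. In particular, we prove the right-tail formulas for the Quicksort distribution conjectured by Knessl and Szpankowski, and obtain the analogous tail formulas for median-of-$(2m-1)$ Quicksort and for quadtrees.

## 1. Introduction

### Setting

Consider the equation
$$W\overset d=\sum_{k\ge1}T_kW_k+C, \tag{1.1}$$
where the $W_k$ are independent copies of $W$, independent of $(C,T_1,T_2,\dots)$, and a.s. only finitely many $T_k$ are nonzero. Put $D=1-T_1$. We assume throughout that there are constants $b\in(0,1)$, $p\in[1,2]$ and $c,K_0,\rho>0$ such that:

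- **(A1)** $1>T_1\ge T_2\ge\dots\ge0$, $T_2\le b$ and $C\le c$ a.s.
- **(A2)** $EC=0$, $E|C|^p<\infty$ and $E\sum_kT_k^p<1$.
- **(A3)** $\sum_{k\ge2}T_k^p\le K_0D^\rho$ a.s.

Let $W$ be the canonical solution of [1, §2]. It is centred, lies in $L^p$, and is the limit in law of the iterates of (1.1) started from $0$. Write
$$G(x)=P(W>x),\qquad \Lambda(t)=\log Ee^{tW}.$$

Conditions (A1) and (A2) follow from the hypotheses of the Poissonian-tail theorem [1, Theorem 4.1]. That theorem also assumes $\sum_kT_k^q\le1$ for some $q\ge1$. This gives $\sum_{k\ge2}T_k^q\le qD$, and hence (A3) with $\rho=p/q$, if $q\le p$ or if the number of nonzero weights is bounded. In the remaining case some extra hypothesis is needed: Section 8 gives a counterexample to the statement in the arXiv version of [1].

### Previous results

**General fixed points.** Let $c^+=\operatorname{ess\,sup}C$. Alsmeyer and Dyszewski [1] obtain
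$$\log G(x)\sim-(\gamma/c^+)\,x\log x \tag{1.2}$$
when $P(D<\varepsilon)\asymp\varepsilon^\gamma$ and $P(D<\varepsilon\mid C>u)\asymp\varepsilon^\gamma$ for every $u\in(0,c^+)$.

**Perpetuities ($T_2=0$).** Logarithmic asymptotics go back to Goldie and Grübel [7] and were developed further in [9, 13, 14]. Exact asymptotics are known for special families, such as exponential functionals of subordinators [8, 15]. Iksanov and Iksanov [10] recently extended de Bruijn's formula for the Dickman law, with an explicit constant, to the case where $T_1$ is $\mathrm{Beta}(\alpha,1)$ and independent of $C$. There $\Lambda$ has a closed form.

**Quicksort.** Let $w>1$ solve $x=2e^w/w$, let $\mathrm{Ei}$ be the exponential integral, and put $\alpha=2\log2+2\gamma_{\mathrm E}-1$, with $\gamma_{\mathrm E}$ Euler's constant. Knessl and Szpankowski [12] derived, non-rigorously,
$$G(x)\sim K\,w^{-3/2}\exp\{-xw+2\,\mathrm{Ei}(w)-w^2-(\alpha+\tfrac12)w\}. \tag{1.3}$$
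The best rigorous bounds I know are due to Janson [11] (lower) and Fill and Hung [5] (upper):
$$-x\log x-x\log\log x+O(x)\ \le\ \log G(x)\ \le\ -xw+2\,\mathrm{Ei}(w)-w^2+O(\log x).$$

### New results

Put
$$B=C+\sum_{k\ge2}T_kW_k,\qquad Z_x=B-xD.$$

**Theorem 1.** *For $\kappa\in(0,\infty)$ the following are equivalent.*

*(i) $\log G(x)\sim-\kappa x\log x$ as $x\to\infty$.*

*(ii) As $x\to\infty$, $E[x^{sC};D\le1/x]$ tends to $0$ for $0<s<\kappa$ and to $\infty$ for $s>\kappa$.*

*Suppose they hold. For large $x$, the equation $Ee^{\theta Z_x}=1$ has a unique positive root $\theta(x)$, and $\theta(x)\sim\kappa\log x$. Put*
$$\mu(x)=E[Z_xe^{\theta(x)Z_x}]>0,\qquad \nu(x)=E[DZ_xe^{\theta(x)Z_x}].$$
*For fixed large $x_0$ there is $K\in(0,\infty)$ such that*
$$P(W>x)\sim\frac{K}{\sqrt{\theta(x)\mu(x)}}\exp\Big\{-\int_{x_0}^x\theta(y)\Big(1-\frac{\nu(y)}{2\mu(y)}\Big)dy\Big\}. \tag{1.4}$$

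The variable $B$ involves the unknown law of $W$. The next theorem removes this dependence.

**Theorem 2.** *Assume (ii). Let $\hat W$ be bounded and centred, with $\log Ee^{u\hat W}=\Lambda(u)+O(u^r)$ as $u\downarrow0$, where $r\ge p$ and $r\rho>p$. Then (1.4) remains true, with another $K$, if the $W_k$ in $B$ are replaced by independent copies of $\hat W$.*

*In particular, if $\rho>1$, then (1.4) holds with $C-xD$ in place of $Z_x$.*

One can take $\rho>1$ for all perpetuities, and whenever $\sum_kT_k\le1$ and $p>1$. For arbitrary $\rho$ and bounded $C$, it suffices that $\hat W$ match finitely many moments of $W$, and these are computed recursively from (1.1).

**Corollary 3.** *Suppose $P(D\le\varepsilon)=O(\varepsilon^{\gamma_0})$ for some $\gamma_0>0$. Suppose also that*
$$\gamma(u)=\lim_{\varepsilon\downarrow0}\frac{\log P(D\le\varepsilon,\,C>u)}{\log\varepsilon}\in[\gamma_0,\infty]$$
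*exists for every $u>0$ and is finite for some $u$. Then (i), (ii) and (1.4) hold with $\kappa=\inf_{u>0}\gamma(u)/u$.*

The hypotheses for (1.2) give $\gamma(u)=\gamma$ on $(0,c^+)$. So in our setting they already imply the exact formula (1.4).

For the applications, let $\tau(u)=u\log u+(1-u)\log(1-u)$, $\psi=\Gamma'/\Gamma$, and let $m\ge1$ be an integer. The following two families (see [16–18]) contain the three algorithmic examples of [1].

- **Median-of-$(2m-1)$ Quicksort.** The weights are $U$ and $1-U$, with $U\sim\mathrm{Beta}(m,m)$, and $C=1+\beta\tau(U)$, where $1/\beta=\psi(2m+1)-\psi(m+1)$. Set $a=(2\Gamma(2m)/\Gamma(m))^{1/m}$, $\beta_1=\beta(1-\psi(m+1))$ and $\beta_2=m-1$.
- **Quadtrees in dimension $m$.** The weights are the $2^m$ volumes into which a uniform point $(U_1,\dots,U_m)$ cuts $[0,1]^m$, and $C=1+\beta\sum_i\tau(U_i)$, where $\beta=2/m$. Set $a=2$, $\beta_1=\beta\gamma_{\mathrm E}$ and $\beta_2=-(m-1)/2$.

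**Corollary 4.** *In both families, with $w>m$ defined by $x=ae^{w/m}/w$, there is $K\in(0,\infty)$ such that*
$$G(x)\sim Kw^{-1-m/2-\beta_2}\exp\Big\{-xw+a\,\mathrm{Ei}\Big(\frac wm\Big)-\frac{\beta w^2}{2m}-\Big(\beta\log a+\beta_1-\frac12\Big)w\Big\}. \tag{1.5}$$
*For $m=1$ this proves (1.3). The companion conjectures for the Quicksort density $f_W$ and moment generating function also hold:*
$$f_W(x)\sim w\,G(x),\qquad Ee^{tW}\sim2\sqrt\pi\,K\,t^{-1}\exp\{2\,\mathrm{Ei}(t)-t^2-\alpha t\}. \tag{1.6}$$

As in the conjecture, the value of $K$ is not identified.

### Method and credit

We treat (1.1) as a linear equation for $G$. Sub- and supersolutions give (1.4) up to bounded factors (Section 4). The main step is to prove that the ratio converges without a non-lattice hypothesis. We show that the tilted step laws are automatically non-lattice, quantitatively, along some sequence of levels (Section 5). The ratio is then nearly constant near those levels, and a maximum principle carries this to all higher levels (Section 6).

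Supersolutions for $\Lambda$ are used in [1, 5, 11, 17]. State-dependent Cramér roots are familiar from ruin theory [2] and Markov chain theory [3]. For perpetuities, an equivalent form of the equation for $\theta$ appears as a heuristic in [13, §4]. The convexity argument in Section 2 is also close to one in [13].

**Notation.** $\tilde O(h)$ means $O(h\log^kx)$ for some fixed $k$, where $x$ (or $z$) is the large parameter. $O(x^{-\infty})$ means $O(x^{-k})$ for every $k$. We put $\ell=\ell(x)=\log^2x$.

## 2. A priori bounds, and the proof that (i) implies (ii)

For $t\ge0$ and $a>0$ put
$$H(t)=\sum_{k\ge2}\Lambda(tT_k)\ge0,\qquad Q_a(t)=E[e^{tC};D\le e^{-at}].$$
Condition (ii) says that $Q_a(t)\to0$ for $a>1/\kappa$ and $Q_a(t)\to\infty$ for $a<1/\kappa$. If $\Lambda(t)<\infty$, then (1.1) gives
$$1=E\exp\{tC+H(t)+\Lambda(tT_1)-\Lambda(t)\}. \tag{2.1}$$

We will use the following estimate several times. If $K_1$ is a constant and $\lambda(t)e^{-at}/t^2\to\infty$, then splitting at $D=e^{-at}$ gives
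$$E\exp\{tC+K_1t^pD^\rho-\lambda(t)D\}\le(1+o(1))Q_a(t)+o(1),\qquad t\to\infty. \tag{2.2}$$

For an integer $n\ge1/\rho$ we have $\sum_{k\ge2}T_k^{np+j}\le b^jK_0^nD$. So we can fix $q\ge1$ such that
$$\sum_{k\ge2}T_k^q\le D/2,\qquad\text{and hence}\qquad\sum_{k\ge1}T_k^q\le1-D/2.$$

**Lemma 5.** *There are $\zeta,t_0>0$ such that $\Lambda(t)\le\zeta t^p$ on $[0,t_0]$. If $Q_{a'}(t)\to0$ for some $a'\in(0,a)$, then for some $A$,*
$$\Lambda(t)\le\zeta t^p+At^qe^{at}\mathbf 1_{\{t>t_0\}},\qquad t\ge0. \tag{2.3}$$

*Proof.* Suppose $L\ge0$ satisfies
$$E\exp\Big\{tC+\sum_kL(tT_k)-L(t)\Big\}\le1 \tag{2.4}$$
on an interval starting at $0$. Then $\Lambda\le L$ there, by induction over the iterates of (1.1) and Fatou's lemma.

Take $L(t)=\zeta t^p$. The sum $\Sigma=\sum_kT_k^p$ is bounded, so as $t\downarrow0$ the left side of (2.4) is $Ee^{tC}+\zeta t^p(E\Sigma-1+o(1))$. Since $e^u\le1+u+|u|^p$ for $u\le1$, we have $Ee^{tC}\le1+t^pE|C|^p$ for $t\le1/c$. Any $\zeta>E|C|^p/(1-E\Sigma)$ therefore works on some interval $[0,t_0]$.

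Now let $L$ be the right side of (2.3). For $t>t_0$, the left side of (2.4) is at most
$$E\exp\{tC+\zeta K_0t^pD^\rho-At^qe^{at}D/2\}.$$
By (2.2) with $a'$, there is $t_1$ such that this is at most $1$ for all $t\ge t_1$ and $A\ge1$. On $[t_0,t_1]$ it tends to $0$ uniformly as $A\to\infty$, because $D>0$ a.s. ∎

The bound (2.3) implies
$$0\le H(t)\le\zeta K_0t^pD^\rho+At^qe^{abt}D. \tag{2.5}$$

**Proof that (i) implies (ii).** For $a<1/\kappa$, taking $x=e^{at}$ in $\Lambda(t)\ge tx+\log G(x)$ gives $\Lambda(t)\ge e^{at}$ for large $t$. For $a>1/\kappa$ and large $t$, we have $G(x)\le e^{-(t+1)x}$ when $x\ge e^{at}$, so $Ee^{tW}\le\exp(te^{at})+t$. Thus
$$\Lambda(t)=e^{t/\kappa+o(t)}.$$
Together with the first part of Lemma 5, this gives (2.3) and (2.5) for every $a>1/\kappa$.

By convexity, $\Lambda(t)-\Lambda(tT_1)\le tD\Lambda(t+1)$. For $a>1/\kappa$ this is $o(1)$ on $\{D\le e^{-at}\}$. So (2.1) gives $\limsup Q_a\le1$.

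Convexity also gives $\Lambda(t)-\Lambda(tT_1)\ge D\Lambda(t)$. Using (2.5) with an exponent in $(1/\kappa,1/(b\kappa))$, we get for large $t$
$$1\le E\exp\{tC+\zeta K_0t^pD^\rho-D\Lambda(t)/2\}.$$
By (2.2), $\liminf Q_a\ge1$ for $a<1/\kappa$.

Finally, for $0<s'<s$, Hölder's inequality gives
$$E[x^{s'C};D\le1/x]\le E[x^{sC};D\le1/x]^{s'/s}\,P(D\le1/x)^{1-s'/s}.$$
The last factor tends to $0$, so the two bounds on $Q_a$ improve to (ii). ∎

**From now on we assume (ii).**

## 3. The local Cramér root

Fix $a>1/\kappa$ and $\kappa_1>\kappa$ with $ab\kappa_1<1$. Use (2.5), splitting its first term at $D=x^{-1/2}$. This gives $\epsilon>0$ such that, for large $x$,
$$0\le H(t)\le1+x^{1-\epsilon}D,\qquad0\le t\le\kappa_1\log x+1. \tag{3.1}$$
Define
$$F_x(t)=Ee^{tZ_x}=Ee^{t(C-xD)+H(t)},\qquad I_x=[3,\kappa_1\log x],\qquad\mathcal G_x=\{|Z_x|+xD\le\ell(x)\}.$$
By (2.5), $F_x(t)$ is finite for all $t\ge0$. It is therefore smooth in $(t,x)$ for $t>0$.

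**Lemma 6.** *(a) For each $j\ge0$, uniformly in $t\in I_x$,*
$$E[(1+|Z_x|+xD)^je^{tZ_x};\mathcal G_x^c]=O(x^{-\infty}).$$

*(b) For large $x$ the positive root $\theta=\theta(x)$ exists and is unique, and $\theta\sim\kappa\log x$. Moreover, $F_x(t)\le t/\theta$ on $[\theta/2,\theta]$, and $\mu\ge1/\theta$.*

*Proof.* (a) For $t'=t\pm1\ge2$, (3.1) gives $Ee^{t'Z_x+xD}\le e^{t'c+1}$. Hence $Ee^{tZ_x+|Z_x|+xD}\le x^{O(1)}$, and (a) follows because $\ell=\log^2x$.

(b) Let $t=s\log x$. If $0<s<\kappa$, then $F_x(t)\le e\,Ee^{tC-xD}\to0$, by (3.1), (2.2) and (ii). If $s>\kappa$, choose $a'\in(1/s,1/\kappa)$. Then $F_x(t)\ge(1-o(1))Q_{a'}(t)\to\infty$.

Since $F_x$ is convex and $F_x(0)=1$, there is a unique positive root, and $\theta\sim\kappa\log x$. Convexity also gives $F_x(\theta/2)\to0$. So $F_x(t)\le t/\theta$ at both ends of $[\theta/2,\theta]$, hence throughout. Equality holds at $\theta$, so $\mu=F_x'(\theta)\ge1/\theta$. ∎

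Let $P_x$ be the probability measure with $dP_x=e^{\theta(x)Z_x}dP$. Write $E_x$ for its expectation and $\|\cdot\|_x$ for its $L^2$ norm. By Lemma 6(a),
$$m_{ij}(x):=E_x[Z_x^i(xD)^j]=\tilde O(1).$$
By the implicit function theorem, $\theta$ is smooth. Differentiating gives
$$x\theta'=\theta m_{01}/\mu>0,\qquad xm_{ij}'=-i\,m_{i-1,j+1}+j\,m_{ij}+x\theta'm_{i+1,j}-\theta m_{i,j+1}. \tag{3.2}$$
Thus the algebra generated by $\theta$, $1/\mu$ and the $m_{ij}$ is closed under $x\,d/dx$, and all its elements are $\tilde O(1)$. Define
$$\eta=\frac{\frac12\theta'm_{20}-\theta\nu}{\mu}. \tag{3.3}$$
Both $x\theta'$ and $x\eta$ lie in this algebra, so
$$\theta',\eta=\tilde O(x^{-1}),\qquad\theta'',\eta'=\tilde O(x^{-2}). \tag{3.4}$$

Fix $x_0$ so large that $|\eta|\le1$ and $\theta\ge4$ on $[x_0,\infty)$. Put
$$\Phi(x)=\exp\Big\{-\int_{x_0}^x(\theta+\eta)\,dy\Big\}\quad(x\ge x_0),\qquad\Phi(x)=1\quad(x<x_0).$$
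By (3.2), $(\log(\theta\mu))'=(\theta'm_{20}-\theta\nu)/\mu$. Therefore
$$\eta=\tfrac12(\log(\theta\mu))'-\frac{\theta\nu}{2\mu},$$
and $\Phi$ is a constant multiple of the right side of (1.4). Also $\log\Phi(x)\sim-\kappa x\log x$.

To finish the proof of Theorem 1, it remains to show that
$$R:=G/\Phi$$
has a limit in $(0,\infty)$.

## 4. Comparison

For $x>c$ put
$$X_x=\frac{x-B}{T_1}=x-\frac{Z_x}{T_1}.$$
If $T_1=0$, then $B=C<x$, and we set $X_x=+\infty$. All functions below are given the value $0$ at $+\infty$. Since $W\overset d=T_1W_1+B$,
$$G(x)=E\,G(X_x). \tag{4.1}$$

**Lemma 7.** $E[\Phi(X_x);\mathcal G_x^c]=O(x^{-\infty})\,\Phi(x)$.

*Proof.* Fix $d\in(0,1)$ with $\kappa<(1-d)\kappa_1$, and write $Z=Z_x$, $\theta=\theta(x)$. Since $\theta(\cdot)$ increases and $|\eta|\le1$,
$$\frac{\Phi(X_x)}{\Phi(x)}\le\begin{cases}e^{(\theta-1)Z},&Z\le0,\\ e^{(\theta+1)Z/(1-d)},&Z>0,\ D\le d,\\ e^{(\theta+1)B}\,\mathbf 1_{\{B>dx\}},&Z>0,\ D>d.\end{cases} \tag{4.2}$$
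In the third case we used $\Phi(X_x)\le\Phi(x-B)$. This holds because either $X_x\ge x-B\ge0$ or $\Phi(x-B)=1$.

Lemma 6(a) handles the first two cases. By (3.1), the third contributes at most $e^{-dx}Ee^{(\theta+2)B}\le e^{-dx+o(x)}$. ∎

Put $\Phi_\pm(x)=\Phi(x)\exp\{\mp(x\vee1)^{-1/2}\}$.

**Lemma 8.** *For each $K_1$ there is $x_1$ with the following property. Let $x\ge x_1$, and let $v$ be measurable with $0\le v\le K_1\Phi$. If $v=\Phi_+$ on $[x-2\ell,x+2\ell]$, then $Ev(X_x)\le v(x)$. If $v=\Phi_-$ there, then $Ev(X_x)\ge v(x)$.*

*Proof.* On $\mathcal G_x$ we have $|x-X_x|\le2\ell$ and $x-X_x=Z+DZ+\tilde O(x^{-2})$. Taylor's formula and (3.4) give, uniformly on $\mathcal G_x$,
$$\log\frac{\Phi_\pm(X_x)}{\Phi_\pm(x)}=\theta Z+\big[\theta DZ+\eta Z-\tfrac12\theta'Z^2\big]\mp\tfrac12x^{-3/2}Z+\tilde O(x^{-2}).$$
The bracket is $\tilde O(x^{-1})$ on $\mathcal G_x$, and its $E_x$-mean is zero by (3.3). Exponentiate and take expectations, using Lemmas 6(a) and 7 on $\mathcal G_x^c$. This gives
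$$\frac{Ev(X_x)}{v(x)}=1\mp\tfrac12\mu x^{-3/2}+\tilde O(x^{-2}).$$
Since $\mu\ge1/\theta$, the middle term dominates the error. ∎

**Lemma 9 (maximum principle).** *Let $z>c$. Let $u$ be bounded and measurable, with $u(x)\to0$ as $x\to\infty$. If $u\le0$ on $(-\infty,z]$ and $u(x)\le Eu(X_x)$ for $x>z$, then $u\le0$ everywhere.*

*Proof.* Since $EB=0$ and $D>0$, there is $\delta\in(0,1)$ with $\pi_0:=P(B\le0,D\ge\delta)>0$. On this event $X_x\ge x/(1-\delta)$.

Suppose $M=\sup u>0$, and let $M_n$ be the supremum of $u$ over $(z(1-\delta)^{-n},\infty]$. Then $M_0=M$ and $M_n\le\pi_0M_{n+1}+(1-\pi_0)M$. Hence $M_n=M$ for all $n$, which contradicts $u(x)\to0$. ∎

**Proposition 10.** *The function $R$ is bounded between two positive constants. Moreover, with $J_z=[z-2\ell(z),z]$, as $z\to\infty$,*
$$\inf_{J_z}R-o(1)\le\liminf_{x\to\infty}R(x)\le\limsup_{x\to\infty}R(x)\le\sup_{J_z}R+o(1). \tag{4.3}$$

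*Proof.* First, $G>0$ everywhere. Otherwise $w^*=\operatorname{ess\,sup}W$ is finite, and $T_1w^*+B\le w^*$ a.s. Then $Z_x\le0$ for $x\ge w^*$, which contradicts $\mu>0$.

Fix a large $z$. There are $k_1,k_2>0$ with $k_1\Phi_-\le G\le k_2\Phi_+$ on $(-\infty,z]$. By (4.1) and Lemmas 8 and 9, these inequalities hold everywhere. This proves the first claim.

Next let $M_z=\sup_{J_z}G/\Phi_+$. Define $v=\Phi_+$ on $[z-2\ell(z),\infty)$ and $v=G/M_z$ elsewhere. By the first claim, $v\le K_1\Phi$ with $K_1$ independent of $z$. The function $x-2\ell(x)$ is eventually increasing, so for large $z$ Lemma 8 gives $Ev(X_x)\le v(x)$ for all $x>z$.

Since $G\le M_zv$ on $(-\infty,z]$, Lemma 9 gives $G\le M_zv$ everywhere. Thus $\limsup R\le M_z=\sup_{J_z}R+o(1)$. The lower bound follows in the same way from $\Phi_-$ and $\inf_{J_z}G/\Phi_-$. ∎

It now suffices to find one sequence $z\to\infty$ along which the oscillation of $R$ on $J_z$ tends to $0$.

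## 5. The non-lattice property is automatic

We first show that $Z_z$ and $zD$ cannot be almost proportional under $P_z$ for all large $z$.

**Lemma 11.** *Along some sequence $z\to\infty$, uniformly in $s,t\in\mathbb R$,*
$$|s|+|t|\le\tilde O(1)\,\big\|(sZ_z+tzD)\mathbf 1_{\mathcal G_z}\big\|_z. \tag{5.1}$$

*Proof.* Put
$$a_x=x\theta'(x)/\theta(x)=\tilde O(1),\qquad S_x=xD-a_xZ_x,\qquad r_x=e^{\theta(x)Z_x/2}.$$
By (3.2), $E_xS_x=0$. Also $\partial_xr_x=-\theta(x)S_xr_x/(2x)$.

Since $D>0$, we have $r_x\to0$ a.s. as $x\to\infty$, whereas $Er_x^2=1$. Minkowski's inequality in $L^2(P)$, applied to $r_x=-\int_x^\infty\partial_yr_y\,dy$, gives
$$1\le\int_x^\infty\frac{\theta(y)}{2y}\|S_y\|_y\,dy\qquad\text{for all large }x.$$
Since $\theta(y)\sim\kappa\log y$, it follows that $\|S_z\|_z\ge\log^{-3}z$ for arbitrarily large $z$.

For such $z$, write $V=sZ_z+tzD=(s+ta_z)Z_z+tS_z$. Then
$$|s+ta_z|\,\mu=|E_zV|\le\|V\|_z,\qquad|t|\,\|S_z\|_z\le\|V\|_z+|s+ta_z|\,\|Z_z\|_z.$$
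Hence $|s|+|t|\le\tilde O(1)\|V\|_z$. By Lemma 6(a), $\|V\mathbf 1_{\mathcal G_z^c}\|_z=(|s|+|t|)\,O(z^{-\infty})$, which can be absorbed into the left side. ∎

**Lemma 12.** *There are arbitrarily large $x$ such that*
$$|1-E_xe^{i\xi Z_x}|\ge x^{-1/10}|\xi|\qquad\text{for all }|\xi|\le\log^3x. \tag{5.2}$$

*Proof.* Take a large $z$ from Lemma 11 and put $\lambda=z^{-1/100}$. For integers $0\le j\le1/\lambda$, let $u_j=j\lambda^2$ and $z_j=z(1+u_j)$. Note that $Z_{z_j}=Z_z-u_jzD$.

Suppose (5.2) fails at every $z_j$, at a frequency $\xi_j$ which we may take positive. Taylor's formula gives $|1-E_xe^{i\xi Z_x}|\ge\mu\xi-m_{20}\xi^2/2$ for $\xi>0$. Hence
$$\xi_j=\tilde O(1),\qquad1/\xi_j=\tilde O(1).$$

On $\mathcal G_z$ we have $\theta(z_j)Z_{z_j}-\theta(z)Z_z=\tilde O(\lambda)$, so $dP_z/dP_{z_j}\le2$ there. Since $|1-e^{iy}|^2=2\operatorname{Re}(1-e^{iy})$, the failure of (5.2) implies
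$$\big\|(1-e^{i\xi_jZ_{z_j}})\mathbf 1_{\mathcal G_z}\big\|_z=\tilde O(z^{-1/20}). \tag{5.3}$$

By the pigeonhole principle, there are $j\ne k$ with $|\xi_j-\xi_k|=\tilde O(\lambda)$. Consider
$$V=\xi_jZ_{z_j}-\xi_kZ_{z_k}=sZ_z+tzD,\qquad s=\xi_j-\xi_k,\quad t=\xi_ku_k-\xi_ju_j.$$
On $\mathcal G_z$ we have $|V|=\tilde O(\lambda)\le1$, and therefore
$$|V|\le2|1-e^{iV}|\le2|1-e^{i\xi_jZ_{z_j}}|+2|1-e^{i\xi_kZ_{z_k}}|.$$
By (5.1) and (5.3), $|s|+|t|=\tilde O(z^{-1/20})$. On the other hand,
$$|t+su_j|=\xi_k|u_k-u_j|\ge\xi_kz^{-1/50}.$$
Since $1/\xi_k=\tilde O(1)$, this is a contradiction for large $z$. ∎

## 6. End of the proof of Theorem 1

Let $z\to\infty$ along points satisfying (5.2). Write $\theta=\theta(z)$, $Z=Z_z$, $\ell=\ell(z)$ and $M=z^{1/4}$. In this section $\|\cdot\|_2$ is the norm of $L^2(\mathbb R)$. Put
$$f(y)=e^{\theta y}G(z+y)/\Phi(z).$$
By (3.4),
$$f(y)=R(z+y)\big(1+\tilde O(z^{-1/2})\big),\qquad|y|\le5M. \tag{6.1}$$
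In particular, $f$ is bounded on this interval, uniformly in $z$.

**Step 1: an approximate convolution equation.** Let $\mathcal G'=\{|Z|+zD\le2\ell\}$. For $|y|\le3M$ this event contains $\mathcal G_{z+y}$. So (4.1), Lemma 7 and the boundedness of $R$ give
$$f(y)=E_z\big[e^{\theta(y-Z)}G(X_{z+y})/\Phi(z);\ \mathcal G'\big]+O(z^{-\infty}).$$
Now $X_{z+y}=z+(y-Z)/T_1$. On $\mathcal G'$ this differs from $z+y-Z$ by at most $h:=16M\ell/z$. Since $G$ is monotone,
$$\big|f(y)-E_z[f(y-Z);\mathcal G']\big|\le E_z[\omega(y-Z);\mathcal G']+O(z^{-\infty}), \tag{6.2}$$
where
$$\omega(u)=e^{\theta u}\,\frac{G(z+u-h)-G(z+u+h)}{\Phi(z)}=e^{\theta h}f(u-h)-e^{-\theta h}f(u+h).$$

On $[-4M,4M]$ the function $\omega$ is nonnegative and uniformly bounded. By the last expression, its integral over this interval is $O(\theta hM+h)=\tilde O(z^{-1/2})$. By Minkowski's inequality, the left side of (6.2) therefore has norm $\tilde O(z^{-1/4})$ in $L^2[-3M,3M]$.

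**Step 2: localisation.** Let $\chi$ equal $1$ on $[-M,M]$, vanish outside $[-2M,2M]$, and be linear in between. Put $g=\chi f$. Then
$$\begin{aligned}g(y)-E_z[g(y-Z);\mathcal G']={}&\chi(y)\big(f(y)-E_z[f(y-Z);\mathcal G']\big)\\&+E_z\big[(\chi(y)-\chi(y-Z))f(y-Z);\mathcal G'\big].\end{aligned}$$
The last term is $O(\ell/M)$ and is supported in $[-3M,3M]$, so its $L^2$ norm is $\tilde O(M^{-1/2})$. Dropping the restriction to $\mathcal G'$ costs at most $\|g\|_2\,P_z(\mathcal G_z^c)=O(z^{-\infty})$. Hence
$$\|g-E_zg(\cdot-Z)\|_2=\tilde O(z^{-1/8}). \tag{6.3}$$

**Step 3: Fourier analysis.** Let $\Xi=\log^3z$, and let $k(y)=(1-\cos\Xi y)/(\pi\Xi y^2)$ be the Fejér kernel. It is a probability density whose Fourier transform vanishes outside $[-\Xi,\Xi]$. Plancherel's theorem, (5.2) and (6.3) give
$$\|(g*k)'\|_2\le z^{1/10}\|g-E_zg(\cdot-Z)\|_2=\tilde O(z^{-1/40}).$$
By the Cauchy–Schwarz inequality, the oscillation of $g*k$ on $[-3\ell,3\ell]$ tends to $0$.

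**Step 4: removing the smoothing.** The mass of $k$ outside $[-1/\ell,1/\ell]$ is $O(\ell/\Xi)=o(1)$. Monotonicity of $G$ gives $f(y+u)\le e^{\theta u}f(y)$ for $u\ge0$, and $\theta/\ell\to0$. Since $g$ is uniformly bounded, it follows that, uniformly in $|y|\le2\ell$,
$$(g*k)(y+1/\ell)-o(1)\le f(y)\le(g*k)(y-1/\ell)+o(1).$$
So the oscillation of $f$ on $[-2\ell,2\ell]$ tends to $0$. By (6.1), so does the oscillation of $R$ on $J_z$.

Proposition 10 now shows that $R$ has a limit in $(0,\infty)$. This proves (1.4), and also that (ii) implies (i). ∎

## 7. Proofs of the remaining results

### Proof of Theorem 2

Put $\sigma=r\rho/p>1$, and mark with a hat the quantities built from $\hat W$. Since $\hat W$ is bounded and centred, $0\le\log Ee^{u\hat W}\le\hat\zeta u^p$ for all $u\ge0$ and some $\hat\zeta$. So $\hat H$ satisfies a bound of the form (2.5), and Lemma 6 holds for the hatted quantities, with the same proof.

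On $\{xD\le\ell\}$ and for $t\in I_x$, (A3) gives $tT_2=o(1)$ and
$$|H(t)-\hat H(t)|=O\Big(t^r\sum_{k\ge2}T_k^r\Big)=O\big(t^r(K_0D^\rho)^{r/p}\big)=\tilde O(x^{-\sigma}).$$
For $j=0,1$ let $N_j(t)=E[(xD)^je^{tZ_x}]$. Using Lemma 6(a) on $\{xD>\ell\}$, we obtain
$$N_j(t)=\hat N_j(t)\big(1+\tilde O(x^{-\sigma})\big)+O(x^{-\infty}),\qquad t\in I_x. \tag{7.1}$$

At $t=\min(\theta,\hat\theta)$, one of $N_0,\hat N_0$ equals $1$. By Lemma 6(b), the other is at most $\min(\theta,\hat\theta)/\max(\theta,\hat\theta)$. Hence
$$\theta-\hat\theta=\tilde O(x^{-\sigma}).$$

For $|t-\theta|\le1/\ell$, Lemma 6(a) shows that $N_j$, $\hat N_j$ and their second derivatives are $\tilde O(1)$. Taking difference quotients with step $x^{-\sigma/2}$ in (7.1) gives $N_j'(\theta)-\hat N_j'(\hat\theta)=\tilde O(x^{-\sigma/2})$. That is,
$$\mu-\hat\mu=\tilde O(x^{-\sigma/2}),\qquad\nu-\hat\nu=\tilde O(x^{-1-\sigma/2}).$$
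So $\theta\mu\sim\hat\theta\hat\mu$, and the two integrands in (1.4) differ by $\tilde O(x^{-\sigma}+x^{-1-\sigma/2})$. This is integrable, which proves the first claim. By Lemma 5, $\hat W=0$ and $r=p$ are admissible when $\rho>1$. ∎

If $C$ is bounded, Lemma 5 also applies to $-C$, so $\Lambda$ is analytic near $0$. Gaussian quadrature then supplies a finitely supported $\hat W$ for any $r$. This justifies the remark after Theorem 2.

### Proof of Corollary 3

We verify (ii). Note that $\gamma_0/c\le\kappa<\infty$.

If $s>\kappa$, choose $u$ with $su>\gamma(u)$. Then $E[x^{sC};D\le1/x]\ge x^{su-\gamma(u)+o(1)}\to\infty$.

If $s<\kappa$, choose $h>0$ with $sh<(1-s/\kappa)\gamma_0$. The event $\{C\le h\}$ contributes $O(x^{sh-\gamma_0})=o(1)$. Since $\kappa jh\le\gamma(jh)$, each of the finitely many relevant events $\{jh<C\le(j+1)h\}$, $j\ge1$, contributes at most
$$x^{s(j+1)h}P(D\le1/x,\,C>jh)\le x^{sh-(1-s/\kappa)\gamma_0+o(1)}=o(1).\qquad∎$$

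### Proof of Corollary 4

In both families $\sum_kT_k=1$, so (A1)–(A3) hold with $b=1/2$ and $p=\rho=2$. Also $P(D\le\varepsilon)\asymp\varepsilon^m$, $C\le1$, and $C\to1$ as $D\to0$. Thus (ii) holds with $\kappa=m$. By Theorem 2, we may compute $\theta,\mu,\nu$ from $C-xD$.

**The tail.** Let $t\asymp\log x$. The region $xD>\ell$ contributes $O(x^{-\infty})$ to all the integrals below. We use $\tau(u)=u\log u-u+O(u^2)$.

In the first family, $D$ has density $a^mu^{m-1}(1-u)^{m-1}/\Gamma(m)$ on $(0,1/2)$. Substituting $u=y/(tx)$ gives
$$Ee^{t(C-xD)}=\frac{a^me^t}{(tx)^m}\Big(1+E\Big[\frac\beta x\Big(Y\log\frac Y{tx}-Y\Big)-\frac{(m-1)Y}{tx}\Big]+\tilde O(x^{-2})\Big),$$
where $Y\sim\mathrm{Gamma}(m,1)$.

In the second family, $D=1-\prod_i(1-V_i)$, where the $V_i=\min(U_i,1-U_i)$ are uniform on $(0,1/2)$. The same substitution in each coordinate gives the same formula, with the square bracket replaced by
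$$\frac\beta x\sum_i\Big(Y_i\log\frac{Y_i}{tx}-Y_i\Big)+\frac1{tx}\sum_{i<j}Y_iY_j.$$
Here the $Y_i$ are independent standard exponentials.

Since $E[Y\log Y]=m\psi(m+1)$ and $\psi(2)=1-\gamma_{\mathrm E}$, both cases give
$$Ee^{t(C-xD)}=\frac{a^me^t}{(tx)^m}\Big(1-\frac mx\Big(\beta\log(tx)+\beta_1+\frac{\beta_2}t\Big)+\tilde O(x^{-2})\Big).$$
The prefactor equals $1$ at $t=w$. Taking logarithms at $t=\theta$ gives first $\theta-w=\tilde O(1/x)$, and then
$$(\theta-w)\Big(1-\frac mw\Big)=\frac mx\Big(\frac{\beta w}m+\beta\log a+\beta_1+\frac{\beta_2}w\Big)+\tilde O(x^{-2}).$$
We have $dx=\frac xm(1-\frac mw)\,dw$ and $\int w\,dx=xw-a\,\mathrm{Ei}(w/m)$. Therefore
$$\int_{x_0}^x\theta=xw-a\,\mathrm{Ei}\Big(\frac wm\Big)+\frac{\beta w^2}{2m}+(\beta\log a+\beta_1)w+\beta_2\log w+\text{const}+o(1).$$

The same substitutions, to leading order, give
$$\mu=1-\frac mw+\tilde O(x^{-1}),\qquad x\theta\nu=m-\frac{m(m+1)}w+\tilde O(x^{-1}).$$
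Hence $\theta\mu\sim w$, and
$$\int_{x_0}^x\frac{\theta\nu}{2\mu}=\frac w2-\frac{m+1}2\log w+\text{const}+o(1).$$
Inserting these expressions into (1.4) proves (1.5).

**The moment generating function ($m=1$).** Insert (1.3) into $Ee^{tW}=t\int_{\mathbb R}e^{tx}G(x)\,dx$. The function $tx-xw+2\,\mathrm{Ei}(w)$ has $x$-derivative $t-w$ and second derivative $-w'(x)\sim-1/x$. It is therefore concave, with maximum $2\,\mathrm{Ei}(t)$ at $x_t=2e^t/t$.

The remaining factor in (1.3) is bounded. On $|x-x_t|\le x_t^{2/3}$ it is asymptotically constant and of size $e^{-O(t^2)}$. By concavity, the rest of the integral is negligible. Laplace's method gives $Ee^{tW}\sim t\sqrt{2\pi x_t}\,e^{tx_t}G(x_t)$, which is the second formula in (1.6).

**The density ($m=1$).** We use two published facts. The density $f_W$ is bounded and continuous [6], and by [5, Theorem 1.3(b)],
$$f_W(x)\le\exp\{-xw+2\,\mathrm{Ei}(w)+O(\sqrt{x\log x})\}.$$
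(See [4] for earlier bounds on the density.) Return to the notation of Sections 3 and 4. Since $T_1\ge1/2$, continuity gives $f_W(x)=E[f_W(X_x)/T_1]$.

On $\{W_2>x/2\}$ we have $X_x\le2x+2$. The two facts and (1.3) then give $f_W(X_x)\le e^{o(x)}\Phi(X_x)$. For $t\in I_x$, (2.3) yields
$$E[e^{tZ_x};W_2>x/2]\le e^{-x/2}Ee^{tZ_x+W_2}\le e^{-x/2+t+\Lambda(t/2+1)}=e^{-x/2+o(x)}.$$
By (4.2) and the bound on its third case, this event contributes $o(G(x))$.

Now condition on $W_2=v\le x/2$. As a function of $D=u\in(0,1/2)$,
$$X_x=y(u)=\frac{x-1-2\tau(u)-uv}{1-u},\qquad(1-u)\,y'(u)=y(u)-v-2\tau'(u).$$
Here $\tau,\tau'<0$, so $y$ increases from $x-1$ to a value larger than $x$. The conditional contribution is therefore
$$2\int_{x-1}^{y(1/2)}\frac{f_W(y)\,dy}{y-v-2\tau'(u(y))}\ \le\ \frac{2G(x-1)}{x-1-v}. \tag{7.2}$$

By (1.3), the interval $[x-1+1/\ell,\,x]$ has $f_W$-mass $(1-o(1))G(x-1)$. For fixed $v$ and large $x$, on this interval $u(y)\ge x^{-2}$, so $\tau'(u(y))=O(\log x)$. Thus the left side of (7.2) is asymptotic to $2G(x-1)/x$.

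Dominated convergence in $v$, justified by (7.2), gives $f_W(x)\sim2G(x-1)/x$. By (1.3), $G(x-1)\sim e^wG(x)=\frac12xwG(x)$. Hence $f_W(x)\sim wG(x)$. ∎

## 8. Why a condition like (A3) is needed

Let $C=\pm1$ with equal probabilities, and let $D$ be independent of $C$ and uniform on $(0,1/2)$. Put
$$n=\lceil1/D\rceil,\qquad T_1=1-D,\qquad T_2=\dots=T_{n+1}=\frac1{2\sqrt n},$$
with all other weights zero. Then $T_2\le1/2$, $\sum_kT_k^2\le5/4$, $E\sum_kT_k^2=5/6$ and $\sum_kT_k^4\le1$. So all hypotheses of Theorem 4.1 in the arXiv version of [1] hold, with $\gamma=c^+=1$.

If (1.2) held, then $\Lambda(t)=e^{t+o(t)}$, as in Section 2. Uniformly on $\{D\le e^{-2t}\}$, we would then have
$$\Lambda(t)-\Lambda(tT_1)=o(1),\qquad H(t)=n\Lambda\Big(\frac t{2\sqrt n}\Big)\sim\frac{\operatorname{Var}W}8\,t^2.$$
This event has probability $2e^{-2t}$, so the right side of (2.1) would tend to infinity. Hence (1.2) fails. The cause is that the many small branches carry a variance that does not vanish as $T_1\to1$, which (A3) excludes.
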